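# Bryant's classification of harmonic morphisms from space forms, for higher-dimensional fibres

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\varphi:(M^{n+p},g)\to(N^n,h)$ be a harmonic morphism, with $p\ge1$. By the Fuglede–Ishihara theorem [BW], this means that $\varphi$ is harmonic and $\varphi^*h=\lambda^2g$ on $(\ker d\varphi)^\perp$. The function $\lambda$ is the *dilation*.

**Previous results.** Bryant [B, Theorem 3] proved that if $M$ has constant curvature, $p=1$ and $n\ge3$, there are two local types. Either the fibres are tangent to a Killing field, or they are geodesics orthogonal to a foliation by umbilic hypersurfaces.

Pantilie and Wood [PW] proved the same dichotomy for Einstein manifolds of dimension at least five. On Einstein four-manifolds there is one further type [P1]. Pantilie [P2] treated real-analytic conformally flat manifolds.

All these theorems require $p=1$. For $p\ge2$ and $n\ge3$, the classifications known to me put further conditions on the map, such as totally geodesic fibres [KW, G] or polynomial components [ABB].

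**New results.** We keep Bryant's curvature hypothesis and allow fibres of any dimension $p\le n-2$. His two types generalise as follows.

* An *umbilic projection* is the projection $\pi$ onto $M'$ of a warped product decomposition $(F\times M',\,g_F+\rho^2g')$ of an open subset of a space form. Here $\rho$ is a positive function on $F$, and $F$ may be a point. Then $M'$ has constant curvature, and $\pi$ is a harmonic morphism because $\Delta(u\circ\pi)=\rho^{-2}(\Delta u)\circ\pi$.
* A submersive harmonic morphism is of *Riemannian type* if its dilation is constant along the fibres. For $n\ge3$ these maps correspond locally, up to homothety of the target, to Riemannian foliations with closed mean curvature form [B, Proposition 2]. One-dimensional fibres are then tangent to a Killing field [B, §2.1].

**Theorem.** *Let $M^{n+p}$ have constant curvature and let $n\ge p+2$. Near each regular point, every harmonic morphism $\varphi:M\to N^n$ factors as*
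$$\varphi=\psi\circ\pi,$$
*where $\pi$ is an umbilic projection and $\psi$ is a harmonic morphism of Riemannian type.*

Conversely, every such composition is a harmonic morphism. The theorem is local and assumes nothing about the fibres or the target metric. Its case $p=1$ is Bryant's dichotomy, in his full range $n\ge3$.

**Corollary A.** *Let $p=2$ and let $M$ have constant curvature and dimension at least six. Near each regular point, one of the following holds.*

1. *The fibres are, on a dense open set, the orbits of a Lie algebra of Killing fields.*
2. *The map $\varphi$ is an umbilic projection with one-dimensional fibres followed by the quotient by a Killing field.*
3. *The map $\varphi$ is an umbilic projection followed by a homothety.*

**Corollary B.** *Let $M$ be complete of constant curvature $K\ge0$, and let $\varphi$ be a submersive harmonic morphism with connected fibres and $n\ge p+2$. Then $\varphi$ is of Riemannian type. If $M$ is a round sphere and $N$ is connected, then $\varphi$ is a Hopf fibration over $\mathbb CP^k$ or $\mathbb HP^k$, up to isometry of $M$ and homothety of $N$.*

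The theorem fails for $(n,p)=(2,1)$ and $(4,4)$; see §6. I do not settle the case $n=p+1\ge3$. For large $p$, "Riemannian type" cannot be replaced by "homogeneous", because inhomogeneous isoparametric foliations exist.

The proof shows that the mean curvature form of the fibres is basic (§3), that it is closed (§4), and that the metric splits (§5). This order follows the one-dimensional theory in [PW]. The use of O'Neill's formula and holonomy Jacobi fields is inspired by Gromoll and Grove [GG]. To handle arbitrary $p$ we use complex null geodesics in §3 and a volume bound coming from algebraicity in §4.

## 2. Structure equations

Put $m=n+p$, and let $K$ be the curvature of $M$. We work on a small connected set where $\varphi$ is a submersion with connected fibres. By [PW, Proposition 1.4], $\varphi$, $\lambda$ and $h$ are real-analytic when $N$ is given harmonic coordinates.

Let $\mathcal V$ and $\mathcal H$ be the vertical and horizontal bundles. The letters $X,Y,Z$ denote horizontal vectors and $U$ a vertical vector. An object is *basic* if it is pulled back, or horizontally lifted, from $N$. Put
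$$\sigma=\log\lambda,\qquad\mu=1/\lambda,\qquad\beta=d\sigma|_{\mathcal H},\qquad\nu=(\operatorname{grad}\sigma)^{\mathcal V},$$
$$A_XY=A(X,Y)=\tfrac12[X,Y]^{\mathcal V},\qquad S_XU=-(\nabla_UX)^{\mathcal V}.$$
Unmarked norms and adjoints refer to $g$. Tensors on $\mathcal H$ and $\mathcal V$ are differentiated with the projected connections, and $\nabla^v$ is the one on $\mathcal V$. Let $D$ be the Levi-Civita connection of $h$.

For basic $X,Y$, Koszul's formula gives
$$\begin{aligned}\nabla_XY&=D_XY-\beta(X)Y-\beta(Y)X+\langle X,Y\rangle\operatorname{grad}\sigma+A(X,Y),\\ \nabla_UX&=-S_XU-A_X^*U-\langle\nu,U\rangle X.\end{aligned}\tag{1}$$
Harmonicity is equivalent to the following equation [B, §1.1, (13)]:
$$\operatorname{tr}S_X=-(n-2)\beta(X).\tag{2}$$
Thus horizontal transport preserves $\lambda^{2-n}$ times the volume element of the fibres.

Put $\Lambda(X,Y)=A(X,Y)+\langle X,Y\rangle\nu$. The vertical parts of $R(X,Y)Z$ and $R(X,U)Y$ are $0$ and $-K\langle X,Y\rangle U$. Expanding them gives
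$$(\nabla_X\Lambda)(Y,Z)-(\nabla_Y\Lambda)(X,Z)+2S_ZA(X,Y)=0,$$
$$(\nabla_XS)_YU+(\nabla_U\Lambda)(X,Y)=S_YS_XU+\Lambda(A_X^*U+\langle\nu,U\rangle X,\,Y)+K\langle X,Y\rangle U.$$
Set $Z=X$ in the first equation and $Y=X$ in the second:
$$(\nabla_XA)(X,Y)=2S_XA(X,Y)+\langle X,Y\rangle\nabla^v_X\nu-|X|^2\nabla^v_Y\nu,\tag{3}$$
$$(\nabla_XS)_X=S_X^2-A_XA_X^*+|X|^2L.\tag{4}$$
Here $L$ is the symmetric operator on $\mathcal V$ given by $LU=KU+\langle\nu,U\rangle\nu-\nabla^v_U\nu$.

Finally, put $c=\mu^2(K+|\nu|^2)$. Let $q$ be the symmetric form on $\mathcal H$ with
$$q(X,X)=X(\beta(X))-\beta(D_XX)+\beta(X)^2$$
for basic $X$. By (1), $q$ is the restriction to $\mathcal H$ of $\nabla d\sigma-d\sigma\otimes d\sigma+|d\sigma|^2g$. The map $\varphi$ is a Riemannian submersion for $\lambda^2g$. O'Neill's formula and the conformal change formula therefore give
$$\begin{aligned}h(R^N(X,Y)Y,X)={}&3\lambda^2|A(X,Y)|^2+(c+|\beta|_h^2)\,|X\wedge Y|_h^2\\&-q(X,X)|Y|_h^2-q(Y,Y)|X|_h^2+2q(X,Y)h(X,Y).\end{aligned}\tag{5}$$

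## 3. The mean curvature is basic

**Proposition 1.** *The form $\beta$ is basic.*

*Proof.* Complexify locally, extending the metrics complex-bilinearly. Let $\gamma(\tau)$ be an affinely parametrised null geodesic of $N$. Let $\gamma_u$ be its horizontal lifts, with $u$ in the fibre over $\gamma(0)$. A dot denotes $d/d\tau$, and $Y=\dot\gamma_u$. Since null vectors span, it suffices to show that $\dot\sigma=\beta(Y)$ is independent of $u$. Abbreviate
$$q=q(Y,Y)=\ddot\sigma+\dot\sigma^2=\ddot\lambda/\lambda .$$

**Step 1: it suffices to show that $q$ is independent of $u$.**

By (1), $\gamma_u$ is a null geodesic with affine parameter $s=\int_0^\tau\lambda^{-2}d\tau$. The vertical fields $\partial\gamma_u/\partial u_i$ differ from Jacobi fields by multiples of $Y$. In constant curvature, a Jacobi field orthogonal to a null geodesic is affine in $s$ in a parallel frame. So the Gram determinant of the fields $\partial\gamma_u/\partial u_i$ is polynomial in $s$. By (2), $\lambda^{2n-4}$ is therefore a nonzero polynomial $P(s)$.

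Suppose two lifts have the same $q$. Then $\lambda_1$ and $\lambda_2$ solve the same equation $\ddot\lambda=q\lambda$. Hence, for constants $a\neq0$ and $b$,
$$\lambda_2=(a+bs_1)\lambda_1,\qquad s_2=\frac{s_1}{a(a+bs_1)}.$$
This gives an identity of rational functions
$$P_2\Big(\frac{s_1}{a(a+bs_1)}\Big)=(a+bs_1)^{2n-4}P_1(s_1).$$
If $b\ne0$, the left side is bounded as $s_1\to\infty$ and the right side is not. So $b=0$ and $\dot\sigma_1=\dot\sigma_2$.

**Step 2: reduction to $n=p+2$.**

Assume from now on that $q$ depends on $u$. Trivialise $\Sigma=\dot\gamma^\perp/\mathbb C\dot\gamma$ by $D$-parallel transport; it has rank $n-2$. Write $A=A_Y:\Sigma\to\mathcal V$, $S=S_Y$ and $B=A^*A$. By (5), the operator $R=R^N(\cdot,\dot\gamma)\dot\gamma$ on $\Sigma$ is
$$R=3B-q .$$
It does not depend on $u$. If $\det B\equiv0$, then $-q$ is an eigenvalue of $R(\tau)$, so it is independent of $u$, contrary to assumption. Hence $n-2=p$, and $A$ is generically invertible.

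**Step 3: $S$ and $B$ are scalar.**

Equations (1), (3) and (4) give $\dot A=(2S-3\dot\sigma)A$ and $\dot S=S^2-AA^*-2\dot\sigma S$. Also $h(BX,X)=\lambda^2|AX|^2$. So $T=A^{-1}(S-\dot\sigma)A$ satisfies
$$\dot B=4BT=4T^*B,\qquad\dot T=T^2-B-q.\tag{6}$$

Choose $\delta=\partial/\partial u_i$ with $z=\delta q/3\not\equiv0$, and work where $z\det B\neq0$. Then $\delta B=z$, a scalar. Put $\zeta=\dot z/(4z)$ and $G=T-\zeta$. Applying $\delta$ to (6) gives
$$B\,\delta T=-zG,\qquad\delta\dot T=T\,\delta T+\delta T\,T-4z .$$
Differentiating the first of these in $\tau$ and using the second gives
$$\dot G=5G^*G+G^2+2\zeta G+4B.$$
On the other hand, (6) gives $\dot G=G^2+2\zeta G-B+5\eta$, where $5\eta=\zeta^2-\dot\zeta-q$ is a scalar. Therefore
$$G^*G+B=\eta.\tag{7}$$
Differentiate (7), using the second formula for $\dot G$ and $BG=G^*B$. The result is
$$\dot\eta=4\zeta\eta+6\eta(G+G^*).$$

If $\eta\not\equiv0$, then $G=k+G_0$ with $k$ scalar and $G_0$ skew. By (7), $B$ commutes with $G_0$. So $BG_0$ is both symmetric and skew, and $G_0=0$.

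If $\eta\equiv0$, then $B=-G^*G$ and $G$ is invertible. Now $BG=G^*B$ gives $G=G^*$. Thus $B=-G^2$ and $\delta G=zG^{-1}-\delta\zeta$. It follows that $z=\delta B=-2z+2(\delta\zeta)G$.

In both cases $G$ is scalar, and hence so are $S$ and $B$.

**Step 4: the contradiction.**

By (2), $S=-\dot\sigma$ and $T=-2\dot\sigma$. Then (6) gives
$$B=\ddot\sigma+3\dot\sigma^2,\qquad R=2(B+\dot\sigma^2),\qquad\dot R=-6\dot\sigma R.$$
Since $\dot\sigma$ depends on $u$ and $R$ does not, $R=0$. Thus
$$S_Y=-\beta(Y),\qquad A_YA_Y^*=-\beta(Y)^2,\qquad\ddot\sigma=-4\dot\sigma^2.\tag{8}$$
The assumption of Step 2 is open in the initial vector of $\gamma$, and the null cone is irreducible because $n\ge3$. So (8) holds for all null horizontal $Y$.

Suppose $p\ge2$. By (8) the fibres are umbilic, with mean curvature vector $-Z$, where $Z=(\operatorname{grad}\sigma)^{\mathcal H}$. By the Codazzi equation, $Z$ is parallel in the normal bundle of each fibre. For a real unit vector $U$, consider the skew operator $\Omega X=A_X^*U$. By (8), the form $|\Omega X|^2+\langle Z,X\rangle^2$ vanishes on the null cone, so it is a multiple of $|X|^2$. Where $Z\ne0$, it therefore spans a one-dimensional eigenspace of $\Omega^2$, which forces $\Omega Z=0$. Now (1) gives $U(\beta(X))=-U(\sigma)\beta(X)$ for basic $X$. So $\lambda\beta$ is basic.

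Suppose $p=1$, so that $n=3$. By (2), a vertical field of length $\lambda$ commutes with basic fields. By the Jacobi identity, $A(X,Y)$ is a basic multiple of that field when $X,Y$ are basic. So $\lambda^{-4}A_YA_Y^*$ is basic, and by (8) so is $\lambda^{-2}\beta$.

In either case $\dot\sigma=\lambda^kf(\tau)$, with $k\in\{-1,2\}$ and $f\not\equiv0$ independent of $u$. The last equation of (8) becomes $(k+4)\lambda^kf^2=-\dot f$. So $\lambda$ is independent of $u$, and hence so is $q$. This is a contradiction. ∎

We now regard $\beta$ as a form on $N$.

**Lemma 2.** *For basic $X,Y$:*

(a) $d\beta(X,Y)=2\langle A(X,Y),\nu\rangle$ *and* $\nabla^v_X\nu=S_X\nu$;

(b) $c$ *and* $\lambda^2|A(X,Y)|^2$ *are basic, and* $L\nu=0$;

(c) *if* $|X|_h=1$, *then* $\operatorname{tr}S_X^2+\mu^2\operatorname{tr}L$ *is basic.*

*Proof.* For (a), evaluate $dd\sigma=0$ on $(X,Y)$ and on $(X,U)$.

The form $q$ is now basic. By (5), $c+3\lambda^2|A(X,Y)|^2$ is basic for $h$-orthonormal $X,Y$. Since $n-1>p$, the map $A_X$ has a kernel in $X^\perp$. So the minimum of this expression over $Y$ is $c$, and both terms are basic. The equation $U(c)=0$ reads $\langle LU,\nu\rangle=0$. This proves (b).

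For (c), take the trace of (4) and use (1), (2) and (b). ∎

## 4. The mean curvature is closed

**Proposition 3.** $d\beta=0$.

Suppose not. Shrink $N$ to a relatively compact ball on whose closure $d\beta$ does not vanish, and shrink $M$ accordingly. We will continue $\varphi$ along paths that wind many times around a small loop in $N$. The fibre volume grows exponentially along these paths, while an algebraicity argument bounds it.

### 4.1 Analytic continuation

Regard $M$ as a connected open subset of the complete simply connected space form $\mathbb M$. Consider the étalé space of germs of submersive harmonic morphisms from $\mathbb M$ to $(N,h)$. Let $\mathcal M$ be its component containing the germs of $\varphi$. This is a Hausdorff manifold, second countable by the Poincaré–Volterra theorem. It has a local isometry to $\mathbb M$ and a tautological harmonic morphism $\Phi:\mathcal M\to N$.

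By analytic continuation, $\beta$ and the basic quantities of Lemma 2 are given on all of $\mathcal M$ by the same objects on $N$. Lemma 2 and the Cauchy–Schwarz inequality give constants $w_0,C_0>0$ such that, on $\mathcal M$,
$$w:=\mu^2|\nu|^2=c-K\mu^2\ge w_0,\qquad\mu^2\operatorname{tr}L\le C_0.\tag{9}$$

Define
$$N'=\{(b,\sigma)\in N\times\mathbb R: w=c(b)-Ke^{-2\sigma}>0\},\qquad\theta=d\sigma-\beta,$$
and give $N'$ the metric $e^{-2\sigma}(h+\theta^2/w)$. On $\mathcal M$ we have $\theta=\langle\nu,\cdot\rangle$. So $\Phi'=(\Phi,\sigma):\mathcal M\to N'$ is a Riemannian submersion, with horizontal bundle $\mathcal H'=\mathcal H\oplus\mathbb R\nu$. Let $\mathrm{vol}'$ be the volume element of its fibres (counting measure if $p=1$).

**Lemma 4.** *There is $C_1>0$ with the following property. Let $\gamma$ be a geodesic segment in $N'$ with $\theta(\dot\gamma)\ge0$. Then the whole of $\gamma$ lifts horizontally from any point of $\mathcal M$ over its initial point. Transport along $\gamma$ multiplies $|\nu|^{-1}\mathrm{vol}'$ by at least*
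$$\exp\int_\gamma\big((n-2)\beta-C_1\theta\big).$$

*Proof.* For $\xi\in\mathcal H'$, the logarithmic rate of change of $\mathrm{vol}'$ is $\kappa(\xi)=\sum_i\langle\nabla_{U_i}\xi,U_i\rangle$, where $(U_i)$ is an orthonormal basis of $\mathcal V\cap\nu^\perp$. By (2) and Lemma 2,
$$\kappa(X)=(n-2)\beta(X)+X\log|\nu|,\qquad\kappa(\nu)=(p-1)K-\operatorname{tr}L,\qquad\nu(\log|\nu|)=K+|\nu|^2.$$
Hence
$$\kappa=(n-2)\beta+d\log|\nu|+\chi\theta,\qquad\chi=\frac{(p-2)K\mu^2-\mu^2\operatorname{tr}L}{w}-1.$$
The function $K\mu^2/w=c/w-1$ is bounded, so (9) gives $\chi\ge-C_1$ for some $C_1>0$. This proves the estimate for as long as the lift exists.

Suppose the lift from $x$ exists on $[0,t_*)$, with $t_*$ in the domain of $\gamma$. Let $Q$ be a small piece of the $\Phi'$-fibre through $x$, and let $\xi$ be the lift of $\dot\gamma(0)$ along $Q$. Define $\eta_t=\exp(t\xi):Q\to\mathbb M$. By the estimate and (9), the Jacobian of $\eta_t$ at $x$ stays bounded away from zero as $t\to t_*$. So $\eta_{t_*}$ is an immersion at $x$, and the second fundamental forms of $\eta_t(Q)$ at $\eta_t(x)$ stay bounded.

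For $t$ close to $t_*$, the normal exponential map of $\eta_t(Q)$ is therefore nonsingular along the remaining closed segment. The identity
$$\Phi'(\exp\xi')=\exp_{\gamma(t)}(d\Phi'\xi'),$$
valid for small normal vectors $\xi'$, then continues $\Phi'$ analytically along that segment. By analyticity the continuation is still a Riemannian submersion, and its first component is still a harmonic morphism. So the lift extends to $t_*$. ∎

### 4.2 Spirals

For $b\in N$ and small $v=(v_1,v_2)\in(T_bN)^2$, put
$$\ell_v(t)=\exp_b\big((\cos2\pi t-1)v_1+(\sin2\pi t)v_2\big),\qquad a(v)=\int_0^1\beta(\dot\ell_v)\,dt.$$
By Stokes' theorem, $a$ takes both signs for arbitrarily small $v$.

Fix $\varepsilon>0$. A *spiral* is a curve $(\ell_v(t),\sigma(t))$, $t\ge0$, which starts in $\Phi'(\mathcal M)$ and satisfies $\dot\sigma=\beta(\dot\ell_v)+\varepsilon$. The form $\theta$ equals $\varepsilon$ on its velocity, and each turn adds $a(v)+\varepsilon$ to $\sigma$.

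Suppose a compact initial arc of a spiral lies in $N'$. A sufficiently fine inscribed geodesic polygon has $\theta>0$ on its velocity, so it lifts by Lemma 4. By (9), $w\ge w_0$ at the end of the arc. By continuity, a spiral never leaves $\{w\ge w_0\}$.

If $K>0$, choose $v$ and $\varepsilon$ with $a(v)+\varepsilon<0$. Then $w\to-\infty$ along the spiral, a contradiction. So, after scaling, we may assume $K\in\{0,-1\}$.

### 4.3 A volume bound

Identify $\mathbb M$ with $\mathbb R^m$ or with the Klein ball. Geodesics are then straight lines, and $g$ has rational coefficients. Let $\Pi$ be the $g$-orthogonal projection onto $\mathcal H'$, and put
$$E=-\nu/|\nu|^2,\qquad f=(\Pi,E).$$
Each point of $\mathcal M$ determines a germ of $f$ at a point of $\mathbb M$. Let $\mathcal Z$ be the manifold of these germs, and $\iota:\mathcal M\to\mathcal Z$ the natural local isometry. The germ of $f$ determines $\mathcal H$ and $\nu$, so these are defined on $\mathcal Z$.

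We use the following standard facts about globally subanalytic sets [DM], [YC, Chapter 5]. These sets form an o-minimal structure containing the semialgebraic sets and the graphs of analytic functions restricted to compact discs. In particular, the class is closed under projections and fibrewise closures. A union of a family in this class, with $s$ parameters and members of dimension at most $r$, has dimension at most $r+s$. A bounded set in this class of dimension at most $m$ has finite $m$-dimensional Hausdorff measure.

**Lemma 5.** *There is a nonempty open set $M_0\subset M$ with the following property. Fix a compact subset of $\mathbb M$ and an upper bound for $\mu$. Let $\mathcal R\subset\mathcal M$ consist of the points that lie over this compact set, satisfy this bound, and can be reached from $M_0$ by $\mathcal H'$-horizontal geodesic polygons. Then*
$$\int_{\iota(\mathcal R)}|\nu|^n\,d\mathrm{vol}_g<\infty .$$

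*Proof.* **One step is rational.** By (1) and Lemma 2,
$$\langle\nabla_X\nu,X\rangle=-|\nu|^2|X|^2,\qquad\langle\nabla_X\nu,\nu\rangle=\langle\nabla_\nu\nu,X\rangle,\qquad\langle\nabla_\nu\nu,\nu\rangle=(K+|\nu|^2)|\nu|^2.$$
It follows that
$$\langle\nabla_\xi E,\xi\rangle=|\xi|^2+K\langle E,\xi\rangle^2\qquad(\xi\in\mathcal H').\tag{10}$$

Horizontal geodesics of a Riemannian submersion stay horizontal. So, for small $\xi$, the map $\Psi(x,\xi)=(x+\xi,\xi)$ preserves the submanifold $\mathcal H'\subset\mathbb R^{2m}$. A vector $\xi_1$ therefore lies in $\mathcal H'_{x+\xi}$ exactly when $(-\xi_1,\xi_1)$ is tangent to $\mathcal H'$ at $(x,\xi)$. This says
$$\xi_1+(\partial_{\xi_1}\Pi)(x)\,\xi\in\mathcal H'_x .$$
Hence $\Pi(x+\xi)$ is a rational function of $x$, $\xi$ and the 1-jet of $\Pi$ at $x$, regular at $\xi=0$.

Put $t(x,\xi)=g_x(E,\xi)$. Integrating (10) along the segment gives $t\circ\Psi=t+g(\xi,\xi)$ when $K=0$. When $K=-1$ it gives
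$$t\circ\Psi=\frac{1-x\cdot x}{1-(x+\xi)\cdot(x+\xi)}\;\frac{(1-\alpha)t+g_x(\xi,\xi)}{1-\alpha+t},\qquad\alpha=\frac{x\cdot\xi}{1-x\cdot x},$$
where the dot is the Euclidean product. For $\xi_1\in\mathcal H'_{x+\xi}$ we have $g_{x+\xi}(E,\xi_1)=d(t\circ\Psi)(-\xi_1,\xi_1)$, and this determines $E(x+\xi)$.

Thus, for small $y\in\mathbb R^m$, the value $f(x+\Pi(x)y)$ is rational in $x$, $y$ and the 1-jet of $f$ at $x$, and is regular at $y=0$. Differentiating in $x$ gives the same statement for every jet of $f$ at $x+\Pi(x)y$, in terms of the next higher jet at $x$.

**Polygons stay in a subanalytic set.** For $x\in M$ and $y=(y_1,\dots,y_k)$, define
$$x_0=x,\qquad x_i=x_{i-1}+\Pi(x_{i-1})y_i,\qquad\Theta_k(x,y)=(x_k,f(x_k)).$$
By the first part, $\Theta_k$ is rational in $y$ and regular at $y=0$, with coefficients analytic in $x$.

Let $V_k(x)$ be the complex Zariski closure of the image of $\Theta_k(x,\cdot)$. It is also the Euclidean closure of the complex image. These varieties are irreducible and increase with $k$. Their dimension is the generic rank of $\partial_y\Theta_k$. This is at most $m$, because for small $y$ the image lies on the graph of $f$.

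Let $r$ be the largest dimension that occurs, attained by $V_k(x^*)$. The generic rank is lower semicontinuous in $x$. So $V_l(x)=V_k(x)$ for all $l\ge k$ and all $x$ near $x^*$.

Choose a small real $y^*$ such that, at $(x^*,y^*)$, the derivative $\partial_yx_k$ has rank $r$ and $\partial_xx_k$ is invertible. Then there is a small closed $(m-r)$-disc $\Delta$ centred at $x^*$ such that $x_k$, restricted to $\Delta\times\mathbb R^{mk}$, is a submersion at $(x^*,y^*)$. Let $M_0$ be an open set of endpoints of short $k$-gons starting in $\Delta$. Every point reachable from $M_0$ is reachable from $\Delta$.

Fix $x\in\Delta$ and $l\ge k$. The set of $y\in\mathbb R^{ml}$ whose polygon exists in $\mathcal M$ is open. It is connected, since one can shrink $y_l,y_{l-1},\dots$ to zero in turn. The endpoint depends analytically on $y$. So $(x_l,f(x_l))\in V_l(x)=V_k(x)$ for all such polygons, however long. The graph of $f$ over $\mathcal R$ therefore lies in the set
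$$V=\bigcup_{x\in\Delta}\{\text{real points of }V_k(x)\}.$$
This set is globally subanalytic, of dimension at most $(m-r)+r=m$.

**The area estimate.** Put $e=E/|E|$ and consider the map $\Gamma=(x,f,e)$ on $\mathcal Z$. The set $\Gamma(\iota(\mathcal R))$ is bounded, since $|E|=\mu/\sqrt w$. It lies in a semialgebraic image of $V\cap\{E\ne0\}$. So it has finite $m$-dimensional measure.

Distinct analytic functions on a connected open set agree only on a null set, and $\mathcal Z$ is second countable. So $\Gamma$ is injective outside a null set.

Over the compact set, the metric induced by $\Gamma$ dominates a positive multiple of $|\xi|^2+|\nabla_\xi e|^2$. For $X\in\mathcal H$ we have $\langle\nabla_Xe,X\rangle=|\nu||X|^2$, so $|\nabla_Xe|\ge|\nu||X|$. By the min–max principle, the Jacobian of $\Gamma$ dominates a positive multiple of $|\nu|^n$. The area formula finishes the proof. ∎

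### 4.4 The contradiction

The map $\iota$ need not be injective, because $N$ may have local symmetries. We deal with this by carrying the pair $v$ along, much as Molino's theory uses transverse frames.

Let $\widehat{\mathcal M}$ and $\widehat{\mathcal Z}$ be the bundles of nonzero pairs $v\in\mathcal H\oplus\mathcal H$. Give both the measure
$$\mathfrak m=|\nu|^n\,\mathrm{vol}_g\otimes|v|^{-2n}dv .$$
The last factor is unchanged when the inner product is rescaled. On $\widehat{\mathcal M}$ we may thus regard $v$ as a pair of vectors in $TN$, and then
$$\mathfrak m=w^{n/2}\;\mathrm{vol}_h\otimes d\sigma\otimes|v|_h^{-2n}dv\otimes|\nu|^{-1}\mathrm{vol}'.\tag{11}$$

Choose a nonempty relatively compact open set $O\subset\widehat{\mathcal M}$ over $M_0$ on which $a(v)\ge a_0>0$. Take the pairs $v$ so small that the ball of radius $4|v|_h$ about the base point is a relatively compact normal ball in $N$. Fix $\varepsilon$ with $C_1\varepsilon\le a_0/4$. Below, $C$ denotes constants independent of the integer $j\ge1$.

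For $(x,v)\in O$, take $j$ turns of the spiral with data $v$ starting at $\Phi'(x)$. Inscribe a geodesic polygon with equal parameter steps, the step size depending only on $j$. By compactness, we can choose it so small that, for all $(x,v)\in O$:

* $\theta>0$ on the velocity of each side;
* each side is shorter than the minimum of the injectivity radius of $N'$ along all these spiral arcs;
* the polygon projects into the ball of radius $4|v|_h$;
* $\int((n-2)\beta-C_1\theta)\ge ja_0/2$ along the polygon.

Lift the polygon from $x$, and let $x'$ be its endpoint. Define $T_j(x,v)=(x',v)$, and let $\overline T_j:O\to\widehat{\mathcal Z}$ be the induced map.

**Lower bound.** The map $T_j$ covers $(b,\sigma,v)\mapsto(b,\sigma+j(a(v)+\varepsilon),v)$. By (9), (11) and Lemma 4, its Jacobian with respect to $\mathfrak m$ is at least $C^{-1}e^{ja_0/2}$.

**The map $\overline T_j$ is injective.** Suppose $(x,v)$ and $(\tilde x,\tilde v)$ have the same image. The two terminal germs $\Phi,\tilde\Phi$ then have the same fibres. By (1) and (2) the fibres determine $d\sigma$. So $\tilde\sigma=\sigma+s$ for a constant $s$, and $\tilde\Phi=\Upsilon\circ\Phi$ for a germ of a homothety $\Upsilon$ of $N$. It satisfies $d\Upsilon(v)=\tilde v$.

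A homothety is linear in normal coordinates. So $\Upsilon$ extends to a map between the balls of radii $4|v|_h$ and $4|\tilde v|_h$. By analyticity, $(b,\sigma)\mapsto(\Upsilon b,\sigma+s)$ is an isometry between the corresponding parts of $N'$, and it preserves $\theta$. It carries the first spiral to the second, and hence the first polygon to the second.

Compose the germs along the first lift with $\Upsilon$. This gives a horizontal lift of the second polygon with the same endpoint as the second lift, so the two coincide. At the initial point we obtain $x=\tilde x$ and $\Upsilon\circ\varphi=\varphi$. Hence $v=\tilde v$.

**Upper bound.** Along the spirals, $\mu\le Ce^{-a_0t}$ and $w\ge w_0$. So their lengths, and those of the inscribed polygons, are bounded independently of $j$. All the endpoints $x'$ therefore lie in one set $\mathcal R$ as in Lemma 5.

At these endpoints, $|v|_g=\mu|v|_h$ lies in $[C^{-1}e^{-Cj},C]$. This shell has measure at most $Cj$ for $|v|^{-2n}dv$. Combining the three statements with Lemma 5 gives
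$$C^{-1}e^{ja_0/2}\,\mathfrak m(O)\le\mathfrak m(\overline T_j(O))\le Cj .$$
This is false for large $j$. Proposition 3 is proved. ∎

## 5. Proof of the theorem

Return to a neighbourhood of an arbitrary regular point. If $\nu\equiv0$, take $\pi$ to be the identity. Assume $\nu\not\equiv0$.

Write $\beta=d\sigma_0$ with $\sigma_0$ basic, and put $\rho=e^{\sigma_0-\sigma}$. Then $W=\operatorname{grad}\rho=-\rho\nu$ is vertical. By Lemma 2(b), the function $c_1=K\rho^2+|W|^2=e^{2\sigma_0}c$ is basic.

**Step 1: $S_X\nu=0$ and $c_1$ is constant.**

By Lemma 2(a) and Proposition 3, $\langle A(X,Y),\nu\rangle=0$. Differentiate along $X$ and use (3):
$$3\langle A(X,Y),S_X\nu\rangle+\langle X,Y\rangle\langle S_X\nu,\nu\rangle-|X|^2\langle S_Y\nu,\nu\rangle=0.$$
Given $Y$, there is a nonzero $X\perp Y$ with $A(X,Y)=0$. So $\langle S_Y\nu,\nu\rangle=0$ for all $Y$.

Differentiate $\langle S_X\nu,\nu\rangle=0$ along $X$, using (4), $A_X^*\nu=0$ and $L\nu=0$. This gives $3|S_X\nu|^2=0$. Hence $\nabla^v_X\nu=0$. It follows that $c_1$ is constant, and that $[X,W]=0$ for basic $X$.

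**Step 2: a Codazzi tensor.**

Put $P=\nabla W+K\rho$ and $\alpha=c_1/\rho$. In constant curvature, the Ricci identity shows that the symmetric operator $P$ is Codazzi: $(\nabla_\xi P)\xi'=(\nabla_{\xi'}P)\xi$. From the definitions and Step 1,
$$PW=0,\qquad P|_{\mathcal H}=\alpha,\qquad P|_{\mathcal V}=\rho L.$$
Apply the Codazzi identity to the pairs $(X,Y)$, $(X,U)$ and $(W,\xi)$. This gives
$$(P-\alpha)A(X,Y)=0,\qquad\nabla^v_X(P|_{\mathcal V})=(P-\alpha)S_X,\qquad\nabla_WP=-P^2+K\rho P.\tag{12}$$

Let $X$ be basic, and let $\operatorname{div}_{\mathcal V}$ denote the rate of change of the fibre volume element. By (2), $\operatorname{div}_{\mathcal V}X$ is basic. So
$$0=\operatorname{div}_{\mathcal V}[X,W]=X(\operatorname{div}_{\mathcal V}W)=X(\operatorname{tr}P).$$
By (12), $W(\operatorname{tr}P^k)=-k\operatorname{tr}P^{k+1}+kK\rho\operatorname{tr}P^k$. Since $[X,W]=0$ and $X\rho=0$, induction gives $X(\operatorname{tr}P^k)=0$ for all $k$. So the eigenvalues of $P$ are constant along $X$.

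Work on the dense open set where their multiplicities are locally constant. There, the diagonal blocks of $\nabla^v_X(P|_{\mathcal V})$ with respect to the eigenspaces of $P$ vanish. But $(P-\alpha)S_X$ is symmetric by (12), so $S_X$ commutes with $P|_{\mathcal V}$, and $(P-\alpha)S_X$ is block diagonal. Therefore
$$\nabla^v_X(P|_{\mathcal V})=(P-\alpha)S_X=0 .$$
Differentiating gives $(P-\alpha)(\nabla_XS)_X=0$. Now apply $P-\alpha$ to (4) and use (12). We obtain $(P-\alpha)L=0$. Hence $P(P-\alpha)=0$ on $TM$.

**Step 3: the splitting.**

If $c_1\neq0$, put $\mathcal F=\ker P$ and $\mathcal E=\ker(P-\alpha)$. The Codazzi identity shows that $\mathcal F$ is totally geodesic and that
$$(\nabla_\xi\xi')^{\mathcal F}=-\langle\xi,\xi'\rangle W/\rho\qquad(\xi,\xi'\in\mathcal E).$$
If $c_1=0$, then $P=0$, $K<0$ and $\nabla W=|W|^2/\rho$. The same two statements then hold for $\mathcal F=\mathbb RW$ and $\mathcal E=W^\perp$.

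In both cases the two distributions are integrable, and $W\in\mathcal F\subset\mathcal V$. In product coordinates the two statements say that $g=g_F+\rho^2g'$. By the Gauss equation, $g'$ has constant curvature $c_1$.

Since $\mathcal F\subset\mathcal V$, we have $\varphi=\psi\circ\pi$, where $\pi$ is the corresponding umbilic projection. The identity $\Delta(u\circ\pi)=\rho^{-2}(\Delta u)\circ\pi$ shows that $\psi$ is a harmonic morphism. Its dilation is $\lambda\rho=e^{\sigma_0}$, which is basic. ∎

## 6. The corollaries and the dimension bound

### Proof of Corollary A

If $\dim F=1$ we are in case 2. If $\dim F=2$ we are in case 3, because a nonconstant harmonic morphism between manifolds of equal dimension at least three is a homothety [B, §1.1.5].

It remains to treat $\nu=0$. We follow the approach of [GG]. By analyticity, and because local Killing fields of a space form extend, it suffices to find vertical Killing fields spanning $\mathcal V$ near a generic point.

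Take a basic $g$-orthonormal frame $(X_i)$. A vertical orthonormal frame $U_1,U_2$ identifies $\mathcal V$ with $\mathbb C$. Write
$$\omega=\langle\nabla U_1,U_2\rangle,\qquad S_Xz=t(X)z+s(X)\bar z .$$
Here $L=K$. By (2) and Lemma 2, the functions $t(X)$, $|s(X)|^2$ and $|A(X,Y)|^2$ are basic.

It is enough to choose $U_1,U_2$ so that $A$, $s$ and all components of $\omega$ are basic. The structure functions of the frame $(X_i,U_1,U_2)$ are then basic. So the equations saying that a vertical field commutes with this frame are completely integrable. Their solutions are Killing fields spanning $\mathcal V$.

*Suppose $A\neq0$,* say $A(X_1,X_2)\ne0$. Take $U_1$ in the direction of $A(X_1,X_2)$. A nonzero skew form is an irreducible polynomial in $(X,Y)$, and $A\bar A$ is basic. By unique factorisation and continuity, $A$ is basic.

Apply a vertical derivative $\delta$ to (3):
$$i\,\delta(\omega(X))\,A(X,Y)=2\,\delta(s(X))\,\bar A(X,Y).$$
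If $A$ and $\bar A$ are not proportional, irreducibility makes both derivatives vanish. Otherwise $A=\bar A$, so $\delta\operatorname{Re}s=0$. Since $|s|^2$ is basic, both derivatives again vanish.

By (2), $A(X_1,X_2)$ is divergence-free on each fibre, so $\omega(U_2)=0$. By (1), the normal connection of a fibre has connection forms $-\langle A(X_i,X_j),\cdot\rangle$. Its Ricci equation expresses $|A(X_1,X_2)|\,\omega(U_1)$ as a quadratic polynomial in the components of $A$ and $S$. So $\omega(U_1)$ is basic.

*Suppose $A\equiv0$ and $s\not\equiv0$.* By the Ricci equation the $S_X$ commute. Choose the frame so that $s$ is real; it is then basic. The off-diagonal part of (4) gives $\omega(X)s(X)=0$, so $\omega|_{\mathcal H}=0$. On each fibre a generic $S_X$ is a Codazzi tensor with distinct constant eigenvalues, so $\omega|_{\mathcal V}=0$.

*Suppose $A\equiv0$ and $s\equiv0$.* By (2), $g=\lambda^{-2}h+\lambda^{n-2}g_0$ for a fixed metric $g_0$ on a surface. By the Gauss equation $g_0$ has constant curvature, and its Killing fields are the required fields. ∎

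### Proof of Corollary B

Each fibre is complete. By Lemma 2(b), the restriction of $\mu$ to it satisfies $|\operatorname{grad}\mu|^2=c-K\mu^2$ with $c$ constant. If this gradient were nonzero somewhere, its length would not decrease along the descending gradient line, since $K\ge0$. The positive function $\mu$ would then reach zero in finite length. So $\lambda$ is basic, and $\varphi$ is a Riemannian submersion onto its image with the metric $\lambda^{-2}h$.

A Riemannian submersion of a round sphere with connected fibres of positive dimension and codimension is metrically equivalent to a Hopf fibration [GG, W]. The octonionic one is excluded by $n\ge p+2$. Hopf fibres are minimal, so $\lambda$ is constant by (2). ∎

### The dimension bound

For $(n,p)=(2,1)$ the theorem fails, since local harmonic morphisms then depend on an arbitrary holomorphic function [B, §2.2.1]. So the constant $2$ in the hypothesis $n\ge p+2$ cannot be lowered for all $p$.

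Nor can the hypothesis be replaced by $n\ge\max(3,p)$. Quaternion multiplication $\varphi(x,y)=xy$ is a harmonic morphism $\mathbb R^8\to\mathbb R^4$ with $\lambda^2=|x|^2+|y|^2$. Euler's identity gives $\beta(\partial_i)=2\varphi^i/\lambda^4$, which is not constant on the fibres. But $\beta$ is basic for every composition $\psi\circ\pi$ as in the theorem.
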